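# Short proofs of the attractor separation theorems for asynchronous Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tonello proved five theorems relating the signed cycles of a Boolean network to the separation of its asynchronous attractors. We prove all five from the definitions, using six short lemmas. The theorem on the motif $H_2$ follows by applying the same updates to two configurations and tracing their disagreement backwards. The three other criteria for separation by subspaces follow from one stronger statement about a single strong component.

## 1. Definitions and results

A *Boolean network* is a map $f:\{0,1\}^V\to\{0,1\}^V$ with $V$ finite. Its *interaction graph* $G$ has vertex set $V$. It has an arc $j\to i$ of sign $s=\pm1$ whenever $f_i(y)-f_i(x)=s$ for some configurations $x,y$ that differ only in $x_j<y_j$. Both signs may occur.

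Paths and cycles are directed and, unlike walks, repeat no vertex. The sign of each is the product of the signs of its arcs. The *(positive) feedback number* is the least number of vertices meeting all (positive) cycles.

To *update* $i$ in $x$ is to replace $x_i$ by $f_i(x)$, and the result is written $x\cdot i$. For a word $w$ over $V$, we obtain $x\cdot w$ by updating the letters of $w$ in order. A *trap set* is a set closed under all updates, and an *attractor* is a minimal nonempty trap set. Thus distinct attractors are disjoint, and if $a$ lies in an attractor $A$, then $A=\{a\cdot w: w\text{ a word}\}$.

A *subspace* is obtained by fixing some coordinates. A *trap space* is a subspace that is a trap set. Let $[A]$ be the smallest subspace and $\langle A\rangle$ the smallest trap space containing $A$. The network is

- *separating* if $[A]\cap[B]=\emptyset$ for all distinct attractors $A,B$;
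- *trap-separating* if $\langle A\rangle\cap\langle B\rangle=\emptyset$ for all distinct attractors $A,B$;
- *trapping* if it is separating and $[A]=\langle A\rangle$ for every attractor $A$.

**Theorem 1** (Richard and Tonello [RT, Theorems 2–6]).

**(a)** If no positive cycle of $G$ meets a negative cycle, then $f$ is separating.

**(b)** If $G$ has no path, even of length zero, from a negative cycle to a positive cycle, then $f$ is trap-separating.

**(c)** If $G$ has positive feedback number at most one, then $f$ is separating.

**(d)** If $G$ has at most one negative cycle, then $f$ is separating. If $G$ is also strongly connected, then $f$ is trapping.

**(e)** If $G$ has feedback number two and $f$ is not separating, then the motif $H_2$ is embedded in $G$. That is, for some vertices $u\ne v$, the graph $G$ contains

- paths of both signs from $u$ to $v$, and of both signs from $v$ to $u$;
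- cycles of both signs through $u$ that avoid $v$;
- a positive cycle through $v$ that avoids $u$.

### Previous proofs

The only proofs I know are those of [RT]. Parts (a)–(d) use fifteen lemmas proved there. These involve unions of asynchronous graphs, auxiliary "robust" and "perfect" versions of the dynamical properties, several inductions and a minimal counterexample. Part (e) has a separate proof with eight claims.

Those proofs also quote Robert's theorem on acyclic networks [Ro], Thomas's two rules [A, RC, R1], Harary's balance theorem [H], a lemma extracting signed walks from trajectories [R1], and a lemma on digraphs with one negative cycle [R2].

### What is new

The proof below covers all of Theorem 1 and assumes none of these results. There are two main simplifications.

First, one lemma (Lemma 1) produces all seven paths and cycles in (e). That proof needs no geodesics, no balance theorem and no monotonicity argument.

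Second, (a), (c) and the first half of (d) follow from the next theorem, which is proved by examining one strong component.

**Theorem 2.** If $f$ is not separating, then some strong component of $G$ has both positive feedback number at least two and at least two negative cycles that are not loops.

This strengthens those three statements: the obstructions lie in the same component, and negative loops do not count. Both bounds are attained by the non-separating network $f_1=f_2=x_1+x_2 \pmod 2$ of [RT]. One further lemma then gives (b) and the rest of (d).

Ideas taken from earlier work are credited at the end.

## 2. Three observations

**Disagreement has a cause.** If $f_i(x)\ne f_i(y)$, then

$$
G\text{ has an arc } j\to i \text{ with } x_j\ne y_j,\text{ of sign } (y_j-x_j)\bigl(f_i(y)-f_i(x)\bigr). \tag{1}
$$

To see this, change $x$ into $y$ one coordinate at a time, and let $j$ be the first coordinate whose change alters $f_i$.

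**Switching.** To *switch* a vertex is to exchange the names of its values $0$ and $1$. This reverses the signs of the non-loop arcs at that vertex. It preserves the signs of cycles and all hypotheses and conclusions of both theorems.

**Separating vertices.** Say that $i$ *separates* $A$ and $B$ if $a_i\neq b_i$ for all $a\in A$ and $b\in B$. Then $[A]\cap[B]=\emptyset$ if and only if some vertex separates $A$ and $B$.

## 3. Feedback number two

**Lemma 1.** Let $x,y$ differ only in $x_j<y_j$, and let $w$ be a word with $f_i(x\cdot w)\ne f_i(y\cdot w)$. Then $G$ has a walk of positive length from $j$ to $i$, of sign $f_i(y\cdot w)-f_i(x\cdot w)$, whose inner vertices all occur in $w$.

*Proof.* Use induction on the length of $w$. By (1), there is an arc $k\to i$ of sign $\delta\,\bigl(f_i(y\cdot w)-f_i(x\cdot w)\bigr)$, where $\delta=(y\cdot w)_k-(x\cdot w)_k\neq0$.

If $k$ does not occur in $w$, then $k=j$ and $\delta=1$, so this arc is the walk. Otherwise $\delta=f_k(y\cdot w')-f_k(x\cdot w')$, where $w'$ is the part of $w$ before the last $k$. Induction gives a walk of sign $\delta$ from $j$ to $k$, and we append the arc. ∎

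**Proof of Theorem 1(e).** Let $G-\{u,v\}$ be acyclic, and let $A\ne B$ be attractors that no vertex separates. A *link* is a walk of positive length with both ends, and no inner vertex, in $\{u,v\}$. By acyclicity, every link is a path or a cycle. The *type* of a configuration $x$ is the pair $x_ux_v$.

*The types of $A$ and $B$.* Let the word $\pi$ list the vertices of $G-\{u,v\}$ in topological order. Each is updated after all its in-neighbours other than $u,v$. Hence $x\cdot\pi$ depends only on the type $t$ of $x$. Writing $s^t=x\cdot\pi$, we also have $f_i(s^t)=s^t_i$ for $i\ne u,v$.

An attractor in which the type $t$ occurs contains $s^t$. So the types of $A$ and of $B$ form disjoint connected subsets of the square $\{0,1\}^2$. If both subsets had size at most two, they would be disjoint subspaces, and $u$ or $v$ would separate $A$ and $B$. After switching and renaming, we may therefore assume that $A$ has exactly the types $01,11,10$ and that $B$ has only the type $00$. Since no update leads from $A$ to type $00$,

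$$
f_v(x)=1\ \text{ for } x\in A\text{ of type }01,\qquad f_u(x)=1\ \text{ for } x\in A\text{ of type }10. \tag{2}
$$

*Five links.* Let $g(t)$ be the type of $f(s^t)$. As $s^{00}\in B$, we have $g(00)=00$. For $t\neq00$, the configuration $s^t$ lies in $A$ and so is not a fixed point, whence $g(t)\ne t$. With (2), this gives $g(01)=g(10)=11$. Since $g(11)\neq11$, we may assume $g(11)_u=0$, exchanging $u$ and $v$ if necessary.

Apply Lemma 1 with $w=\pi$ to configurations $x,y$ that differ only at $j$, as follows.

| types of $x,y$ | $j$ | change in $g$ | links obtained |
|---|---|---|---|
| $00,\ 10$ | $u$ | both coordinates rise | positive, from $u$ to $u$ and from $u$ to $v$ |
| $00,\ 01$ | $v$ | both coordinates rise | positive, from $v$ to $u$ and from $v$ to $v$ |
| $01,\ 11$ | $u$ | coordinate $u$ falls | negative, from $u$ to $u$ |

*The last two links.* Take a shortest sequence of updates in $A$ leading from type $01$ to type $10$. Its intermediate configurations all have type $11$. So it has the form

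$$
x,\quad y=x\cdot u,\quad\dots,\quad y\cdot w,\quad y\cdot wv,
$$

where $w$ contains neither $u$ nor $v$, and $f_v(y\cdot w)=0$.

Now omit the first update. The configuration $x\cdot w$ lies in $A$ and has type $01$, so $f_v(x\cdot w)=1$ by (2). Lemma 1 gives a negative link from $u$ to $v$. The same argument, going from type $10$ to type $01$, gives a negative link from $v$ to $u$. ∎

## 4. Separation by subspaces

Order the strong components of $G$ so that every arc between components goes forward. For a component $S$, let $U$ denote the union of the earlier components. No arc enters $U$ from outside, and all in-neighbours of $S$ lie in $U\cup S$.

We write $x_I$ for the restriction of $x$ to $I$, and $A_I=\{a_I:a\in A\}$. The letters $A,B$ always denote attractors.

**Lemma 2.** If $a,x\in A$, then replacing $a_U$ by $x_U$ leaves $a$ in $A$.

*Proof.* Write $x=a\cdot w$ and delete from $w$ the letters outside $U$. Since no arc enters $U$, the new word still turns $a_U$ into $x_U$, and it changes nothing else. ∎

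**Lemma 3.** If $A\ne B$, there is a component $S$ such that:

1. $A_U=B_U$ and $A_S\cap B_S=\emptyset$;
2. any $a\in A$ and $b\in B$ differ at every vertex of some positive cycle of $G[S]$.

*Proof.* Let $S$ be the first component with $A_{U\cup S}\cap B_{U\cup S}=\emptyset$, which exists since $A\cap B=\emptyset$. Then some $a\in A$ and $b\in B$ agree on $U$. So do $a\cdot w$ and $b\cdot w$ for every $w$, and hence $A_U=B_U$. By Lemma 2, a pair in $A\times B$ agreeing on $S$ could be made to agree on $U\cup S$. Thus $A_S\cap B_S=\emptyset$.

Now take any $a\in A$ and $b\in B$, and let $D$ be the set of vertices where they differ. Replace $a_U$ by $b_U$. Then, as long as updating some $i\in D$ changes one of $a,b$, perform this update in that configuration alone. These steps only shrink $D$. At the end, $D\cap U=\emptyset$, and $f_i(a)=a_i$ and $f_i(b)=b_i$ for all $i\in D$.

The set $D\cap S$ is nonempty by part 1. By (1), each $i\in D\cap S$ receives an arc of sign $(b_j-a_j)(b_i-a_i)$ from some $j\in D\cap S$. Following these arcs backwards gives a cycle. Its sign is a product of squares, so it is positive. ∎

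**Lemma 4.** A strongly connected signed digraph with $k\le1$ negative cycles can be switched to have exactly $k$ negative arcs.

*Proof.* Let $k=0$. Every closed walk splits into cycles and so is positive. Fix a vertex $r$. All walks from $r$ to $i$ have the same sign $\sigma_i$, since one walk back to $r$ closes them all. So each arc $j\to i$ has sign $\sigma_j\sigma_i$, and we switch the vertices with $\sigma_i=-1$.

Let $k=1$, and let $C$ be the negative cycle. We claim that some arc $e$ of $C$ lies on no positive cycle. Otherwise, take a minimal family of positive cycles covering the arcs of $C$. From the multiset of their arcs, remove one copy of $C$. The remainder has equal in- and out-degree at each vertex, so it splits into cycles. The product of its signs is $-1$, so one of these cycles is $C$. Thus the family covers each arc of $C$ at least twice, contradicting minimality.

Reversing the sign of $e$ now makes every cycle positive. Take the switching given by the case $k=0$ for this modified graph. In the original graph, it leaves $e$ as the only negative arc. ∎

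For a given component $S$, write $x\preceq y$ if $x_i\le y_i$ for all $i\in S$.

**Lemma 5.** Let $v\in S$, and suppose that every negative arc of $G[S]$ is a loop or ends at $v$. Then each attractor $A$ has elements $a^-,a^+$ such that:

1. if $x_U\in A_U$ and $i\ne v$, then $a^-\preceq x$ implies $a^-\preceq x\cdot i$, and $x\preceq a^+$ implies $x\cdot i\preceq a^+$;
2. $a^-\preceq x\preceq a^+$ for all $x\in A$.

*Proof.* By symmetry it suffices to find $a^-$. Choose $a=a^-\in A$ with $a_v$ as small as possible and, subject to this, with the fewest ones on $S$.

Suppose part 1 fails. Then $a\preceq x$, $i\in S\setminus\{v\}$, $a_i=x_i=1$ and $f_i(x)=0$. By Lemma 2 we may assume $a_U=x_U$, without changing $a_S$. We have $f_i(a)=1$, since otherwise $a\cdot i$ would be a better choice than $a$. Now (1) gives a negative arc $j\to i$ with $j\in S\setminus\{i\}$, a contradiction.

For part 2, consider $\{x\in A:a\preceq x\}$. It is closed under updating any $i\neq v$ by part 1, and under updating $v$ by the choice of $a_v$. It contains $a$, so it equals $A$. ∎

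**Proof of Theorem 2.** Suppose that no vertex separates $A\ne B$, and take $S$ from Lemma 3. By Lemma 3(2), $G[S]$ has a positive cycle, and a vertex on all its positive cycles would separate $A$ and $B$. So its positive feedback number is at least two.

Suppose that $G[S]$ has at most one negative cycle other than loops. Apply Lemma 4 to $G[S]$ without its loops. After switching, the hypothesis of Lemma 5 holds for some $v\in S$. As $v$ does not separate $A$ and $B$, it takes some value in both. We may assume this value is $0$, because switching all of $S$ preserves the signs in $G[S]$.

Take $a^\pm\in A$ and $b^\pm\in B$ from Lemma 5, so that $a^-_v=b^-_v=0$. Since $a^-_S\ne b^-_S$, we may assume $a^-\not\preceq b^-$, exchanging $A$ and $B$ if necessary. The set

$$\{x\in B: a^-\preceq x\}$$

is a trap set by Lemma 5(1), because $B_U=A_U$ and $a^-_v=0$. It omits $b^-$, so it is empty by the minimality of $B$.

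In particular $a^-\not\preceq b^+$, so some $i\in S$ has $a^-_i=1$ and $b^+_i=0$. By Lemma 5(2), this vertex separates $A$ and $B$, a contradiction. ∎

**Proof of Theorem 1(a), (c) and the first half of (d).** The last two are immediate from Theorem 2.

For (a), suppose $f$ is not separating. By Theorem 2, some component has cycles of both signs. Take a path in it from a positive cycle to a negative cycle, and choose a cycle through each arc of the path. This gives a sequence of cycles, starting positive and ending negative, in which each meets the next. Two consecutive cycles have opposite signs. ∎

## 5. Trap spaces

**Lemma 6.** Suppose that $G[S]$ has at most one negative arc. If the head of this arc (if any) and all in-neighbours of $S$ in $U$ are constant on $A$, then every vertex of $S$ is constant on $A$.

*Proof.* Take $a=a^-$ from Lemma 5, and suppose $f_i(a)\ne a_i$ for some $i\in S$. Then $i$ is not constant on $A$, so all arcs of $G[S]$ into $i$ are positive. Also $a\preceq a\cdot i$ forces $a_i=0$ and $f_i(a)=1$. By (1) and Lemma 5(2), $f_i=1$ throughout $A$. Then no word leads from $a\cdot i$ back to $a$, a contradiction.

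So $f(a)_S=a_S$. As the in-neighbours of $S$ in $U$ are constant on $A$, the set $\{x\in A:x_S=a_S\}$ is a trap set, and therefore equals $A$. ∎

**Proof of Theorem 1(b).** Given $A\neq B$, take $S$ from Lemma 3. Let $W$ be the set of vertices with a path to $S$, so that $S\subseteq W$ and no arc enters $W$. Since $G[S]$ has a positive cycle, $G[W]$ has no negative cycle.

By Lemma 4, switch so that each component in $W$ has only positive arcs. Applying Lemma 6 to these components in order shows that every vertex of $W$ is constant on $A$, and likewise on $B$. Hence, for $a\in A$ and $b\in B$, the sets $\{x:x_W=a_W\}$ and $\{x:x_W=b_W\}$ are trap spaces containing $A$ and $B$. They are disjoint because $a_S\ne b_S$. ∎

**Proof of the second half of Theorem 1(d).** Here $S=V$ and $U=\emptyset$, and it remains to show that each $[A]$ is a trap space. By Lemma 4, assume there is at most one negative arc. Let $v$ be its head, or any vertex if there is none.

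If $v$ is constant on $A$, then $A$ is a single fixed point by Lemma 6, and $[A]=A$. Otherwise $v$ is a free coordinate of $[A]$, so $[A]$ is closed under updating $v$. By Lemma 5, $[A]=\{x:a^-\preceq x\preceq a^+\}$, and this set is closed under all other updates. ∎

## Credit for ideas

Several ingredients come from [RT]:

- the reduction in Section 3 to three types against one;
- the idea of running a second trajectory beside the one from type $01$ to type $10$, used there after a switching and with an auxiliary partial order;
- the product structure expressed by Lemma 2;
- the use of least and greatest elements of an attractor.

The word $\pi$ is Robert's argument [Ro], and the action of words on configurations is as in [AGRS]. Tracing disagreements is a standard device in coupling arguments. Lemma 1 is a two-trajectory relative of the walk lemma in [R1], and of the fact that eliminating variables creates no new signed paths [NRTC, ST].

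Lemma 3(2) is the usual argument for Thomas's first rule [A, RC], confined to one component. In Lemma 4, the case $k=0$ is the directed form of Harary's theorem [H], and the existence of the arc $e$ is due to Richard [R2].

## References

[A] J. Aracena, Maximum number of fixed points in regulatory Boolean networks, *Bull. Math. Biol.* 70 (2008), 1398–1409.

[AGRS] J. Aracena, M. Gadouleau, A. Richard and L. Salinas, Fixing monotone Boolean networks asynchronously, arXiv:1802.02068.

[H] F. Harary, On the notion of balance of a signed graph, *Michigan Math. J.* 2 (1953), 143–146.

[NRTC] A. Naldi, E. Remy, D. Thieffry and C. Chaouiya, Dynamically consistent reduction of logical regulatory graphs, *Theoret. Comput. Sci.* 412 (2011), 2207–2218.

[R1] A. Richard, Negative circuits and sustained oscillations in asynchronous automata networks, *Adv. Appl. Math.* 44 (2010), 378–392.

[R2] A. Richard, Fixed points and connections between positive and negative cycles in Boolean networks, *Discrete Appl. Math.* 243 (2018), 1–10; arXiv:1509.07702.

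[RC] A. Richard and J.-P. Comet, Necessary conditions for multistationarity in discrete dynamical systems, *Discrete Appl. Math.* 155 (2007), 2403–2413.

[Ro] F. Robert, *Les systèmes dynamiques discrets*, Springer, 1995.

[RT] A. Richard and E. Tonello, Attractor separation and signed cycles in asynchronous Boolean networks, *Theoret. Comput. Sci.* 947 (2023), 113706; arXiv:2206.11651. Theorem numbers refer to the arXiv version.

[ST] R. Schwieger and E. Tonello, Reduction for asynchronous Boolean networks: elimination of negatively autoregulated components, *Discrete Math. Theor. Comput. Sci.* 25:2 (2023), #27; arXiv:2302.03108.
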